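\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\scrit}{s_{\textup{crit}}}

\begin{document}

\title[A short proof of norm inflation for the cubic NLS]
{A short proof of norm inflation with general initial data
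for the cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of Oh's theorem that the cubic nonlinear
Schr\"odinger equation on $\R^d$ or $\T^d$ exhibits norm inflation at every
point of $H^s$ when $s<0$ and $s\le \frac d2-1$. A single contraction argument,
in a ball around a function independent of time, replaces the power series
expansion of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be $\R^d$ or $\T^d=(\R/\Z)^d$. We study the cubic nonlinear
Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t u-\Delta u\pm|u|^2u=0,\qquad (x,t)\in\M\times\R,
\end{equation}
whose scaling critical Sobolev index is $\scrit=\frac d2-1$.

At low regularity, arbitrarily small data for \eqref{NLS} can produce
arbitrarily large solutions in an arbitrarily short time. Christ, Colliander,
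and Tao \cite{CCT} established this \emph{norm inflation} by comparing
\eqref{NLS} with an ODE. Further results in negative Sobolev spaces are due to
Carles-Kappeler \cite{CK}, Kishimoto \cite{Ki}, and Oh-Wang \cite{OW}.
Oh \cite{Oh} showed that the origin can be replaced by any initial condition.

\begin{theorem}[Oh]\label{THM:1}
Assume that $d=1$ and $s\le-\frac12$, or that $d\ge2$ and $s<0$.
For every $u_0\in H^s(\M)$ and every $\eps>0$, one can find $T\in(0,\eps)$
and a solution $u$ of \eqref{NLS} on $[0,T]$ with
\[
\|u(0)-u_0\|_{H^s}<\eps
\qquad\text{and}\qquad
\|u(T)\|_{H^s}>\eps^{-1}.
\]
\end{theorem}

In particular, the solution map has no point of continuity in $H^s(\M)$.
Our purpose is to give a simpler, self-contained proof of Theorem \ref{THM:1},
for both signs and both domains, and including the endpoint
$(d,s)=(1,-\frac12)$.

The proof in \cite{Oh} develops the method of Bejenaru-Tao \cite{BT},
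Iwabuchi-Ogawa \cite{IO}, and Kishimoto \cite{Ki}. One adds a high frequency
function $\phi$ to $u_0$ and expands the solution in a series indexed by
ternary trees. After counting the trees and measuring the Fourier support of
each term, one bounds all the terms in $H^s$ and shows that the cubic one
dominates. The parameters are chosen in three different ways, according to the
sign of $s+\frac d2$. See \cite{Ok, BH} for extensions of this method.
A second route, for $u_0=0$, was taken by Oh-Wang \cite[Section~3.3]{OW} in
$H^{-1/2}(\T)$ and recently by Shen-Wang \cite[Section~3]{SW} for the
hyperbolic NLS on $\T^2$. They prove inflation for the dispersionless ODE,
compare each of the two flows with its first Picard iterate, and then compare
the two iterates. These are the closest arguments to ours that we know.

We observe that it is enough to approximate the solution by $\phi$ itself,
with a small but \emph{fixed} relative error. In a suitable algebra norm, $u_0$
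is negligible next to $\phi$, and we construct the solution directly in a small
ball around $\phi$. The nonlinearity then acts as the nearly constant force
$|\phi|^2\phi$, which gives a pointwise lower bound on the Fourier transform of
the entire Duhamel term at low frequencies. Thus the existence proof already
supplies the only approximation that we need. There is no series, no auxiliary
flow, no analysis of a Picard iterate, and no upper bound in $H^s$ for any
nonlinear term. One choice of parameters covers all cases other than the
endpoint, and the endpoint takes one more line.

We add two remarks, on sources and on the notion of solution.

\begin{remark}
The mechanism of inflation is the known one. Our function $\phi$, with its two
frequency blocks, and the positivity argument in Subsection \ref{SUBSEC:data}
are those of \cite{Ki, Oh}, in the form used in \cite{OW, SW}. The idea of
measuring errors in the supremum norm on the Fourier side is taken from
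\cite{OW}. The space $X$ below is used for the series expansion in \cite{BH},
and the weight in its norm is modeled on the scaled modulation spaces
in \cite{Ki}. For other equations, a fixed point bound on a remainder replaces
the series in, for example, \cite{Ch}, and a first order expansion in time is
used to prove ill-posedness in \cite{LYZ}.
\end{remark}

\begin{remark}
Put $S(t)=e^{-it\Delta}$ and $\NN(u)=|u|^2u$. As in \cite{Oh}, solutions are
understood through the Duhamel formula
\begin{equation}\label{Duhamel}
u(t)=S(t)u(0)\pm i\int_0^tS(t-t')\NN(u(t'))\,dt'.
\end{equation}
Ours are continuous in time with values in the Wiener algebra, which is the
class used in \cite{Oh}, and also with values in $L^2\subset H^s$.
\end{remark}

We write $\ft f(\xi)=\F[f](\xi)=\int_\M f(x)e^{-2\pi ix\cdot\xi}dx$ and
$\|f\|_{H^s}=\|\jb{\xi}^s\ft f\,\|_{L^2}$, where $\jb{\xi}=(1+|\xi|^2)^{1/2}$.
The frequency $\xi$ ranges over $\R^d$ with Lebesgue measure or over $\Z^d$
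with counting measure. In either case, $B_r$ is the set of frequencies with
$|\xi|\le r$, and its measure satisfies $|B_r|\sim r^d$ for $r\ge1$.
Constants, explicit or implicit, depend only on $d$ and $s$.

\section{Preliminary analysis}\label{SEC:2}

\subsection{A weighted algebra norm}

Let $X$ be the Banach space of functions $f$ on $\M$ with
$\ft f\in L^1\cap L^2$. Given $A\ge1$, we equip it with the norm
\[
\|f\|_A=\|\ft f\,\|_{L^1}+A^{\frac d2}\|\ft f\,\|_{L^2}.
\]
Complex conjugation preserves this norm. The operators $S(t)$, with symbol
$e^{4\pi^2it|\xi|^2}$, form a strongly continuous group of isometries of $X$.
The inequalities of Young and Cauchy-Schwarz give
\begin{equation}\label{alg}
\|fg\|_A\le\|f\|_A\|g\|_A
\qquad\text{and}\qquad
A^d\|\F[fg]\|_{L^\infty}\le\|f\|_A\|g\|_A.
\end{equation}
Since $\NN(f)-\NN(g)=(f-g)\cj ff+g\cj{(f-g)}f+g\cj g(f-g)$, it follows that
\begin{equation}\label{Lip}
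\max\Big\{\|\NN(f)-\NN(g)\|_A,\ A^d\|\F[\NN(f)-\NN(g)]\|_{L^\infty}\Big\}
\le3r^2\|f-g\|_A
\end{equation}
whenever $\|f\|_A,\|g\|_A\le r$.

\subsection{Nearly stationary solutions}

The next lemma contains all that we use about the equation.

\begin{lemma}\label{LEM:1}
Let $0<\eta\le1$ and $T>0$. Let $u_0,\phi\in X$ with
$\supp\ft\phi\subset B_L$, and put $a=\|\phi\|_A$. If
\begin{equation}\label{hyp}
\|u_0\|_A\le\tfrac12\eta a
\qquad\text{and}\qquad
T(4\pi^2L^2+12a^2)\le\tfrac12\eta,
\end{equation}
then \eqref{NLS} has a solution $u\in C([0,T];X)$ with $u(0)=u_0+\phi$, and
\begin{equation}\label{force}
\big|\F[u(T)-S(T)u(0)](\xi)\big|
\ge T\Big(\big|\F[\NN(\phi)](\xi)\big|-13\eta\,a^3A^{-d}\Big)
\qquad\text{for }\xi\in B_L.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma u$ denote the right-hand side of \eqref{Duhamel} with $u(0)$
replaced by $u_0+\phi$, and consider the closed ball
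\[
\mathcal B=\Big\{u\in C([0,T];X):\ \sup_{0\le t\le T}\|u(t)-\phi\|_A\le\eta a\Big\}.
\]
For $u\in\mathcal B$ we have $\|u(t)\|_A\le2a$. Using
$|e^{i\theta}-1|\le|\theta|$, \eqref{alg}, and \eqref{hyp}, we get
\begin{align*}
\|\Gamma u(t)-\phi\|_A
&\le\|u_0\|_A+\|S(t)\phi-\phi\|_A+T(2a)^3\\
&\le\tfrac12\eta a+T(4\pi^2L^2+8a^2)a\le\eta a.
\end{align*}
So $\Gamma$ maps $\mathcal B$ into itself. By \eqref{Lip}, its Lipschitz
constant on $\mathcal B$ is at most $12a^2T\le\frac12$. Its fixed point
$u\in\mathcal B$ is the required solution.

Now let $\xi\in B_L$ and $0\le t\le T$. Since $u\in\mathcal B$, the bounds
\eqref{Lip}, \eqref{alg}, and \eqref{hyp} yield
\begin{align*}
\big|\F[S(T-t)\NN(u(t))-\NN(\phi)](\xi)\big|
&\le\big|\F[\NN(u(t))-\NN(\phi)](\xi)\big|
+4\pi^2L^2T\big|\F[\NN(\phi)](\xi)\big|\\
&\le\big(12\eta+\tfrac12\eta\big)a^3A^{-d}.
\end{align*}
Integrating over $t\in[0,T]$ and using \eqref{Duhamel}, we obtain
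\eqref{force}.
\end{proof}

\section{Proof of Theorem \ref{THM:1}}\label{SEC:3}

The theorem is a consequence of the following lower bound at low frequencies.

\begin{proposition}\label{PROP:1}
Let $s<0$, $u_0\in X$, and $0<\dl\le1$. Let $N$ be an integer, sufficiently
large in terms of $d$, $s$, $u_0$, and $\dl$. Suppose that $1\le A\le N$ and
\begin{equation}\label{cond}
\ld:=A^{\frac d2}N^{-s}\ge N.
\end{equation}
Then there are $T\in(0,N^{-2}]$ and a solution $u\in C([0,T];X)$ of
\eqref{NLS} such that $\|u(0)-u_0\|_{H^s}\le C\dl$ and
\begin{equation}\label{low}
\big|\F[u(T)-S(T)u(0)](\xi)\big|\ge c\,\dl^3A^{-\frac d2}N^{-s}
\qquad\text{for }\xi\in B_A.
\end{equation}
\end{proposition}

Let us deduce Theorem \ref{THM:1} before proving this. Truncation in frequency
shows that $X$ is dense in $H^s$, so we may assume that $u_0\in X$.
Fix $\dl\in(0,1]$ with $C\dl<\eps$. Since $S(T)$ is an isometry of $H^s$,
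the solution given by the proposition satisfies
\[
\|u(T)\|_{H^s}\ge c\,\dl^3G-\|u_0\|_{H^s}-\eps,
\qquad\text{where}\quad
G=A^{-\frac d2}N^{-s}\|\jb{\xi}^s\|_{L^2(B_A)}.
\]
Under the hypotheses of the theorem, either $s<\scrit$ or
$(d,s)=(1,-\frac12)$.

\smallskip\noindent
$\bullet$ If $s<\scrit$, take $A=N/\log N$. Then \eqref{cond} holds for large
$N$, because $\frac d2-s>1$. Since $\jb{\xi}\le2A$ on $B_A$, we have
$G\ges(N/A)^{|s|}=(\log N)^{|s|}$.

\smallskip\noindent
$\bullet$ If $(d,s)=(1,-\frac12)$, take $A=N$. Then $\ld=N$ and
$G=\|\jb{\xi}^{-\frac12}\|_{L^2(B_N)}\sim(\log N)^{\frac12}$.

\smallskip\noindent
In both cases, $T<\eps$ and $\|u(T)\|_{H^s}>\eps^{-1}$ once $N$ is large
enough, as the theorem asserts.

\subsection{The perturbation}\label{SUBSEC:data}

With $e_1=(1,0,\dots,0)$, define $\phi$ by
\[
\ft\phi=\dl A^{-\frac d2}N^{-s}\,\mathbf 1_E=\dl\ld A^{-d}\,\mathbf 1_E,
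\qquad
E=(4Ne_1+B_{3A})\cup(8Ne_1+B_{3A}).
\]
The two balls are allowed to overlap. We have $|E|\sim A^d$, and
$N\le|\xi|\le11N$ on $E$. Hence
\begin{equation}\label{size}
\|\phi\|_{H^s}\le C\dl
\qquad\text{and}\qquad
a:=\|\phi\|_A\sim\dl\ld.
\end{equation}
If $\xi\in B_A$ and $\xi_1,\xi_2\in4Ne_1+B_A$, then $\xi_1$, $\xi_2$, and
$\xi_1+\xi_2-\xi$ all lie in $E$. As $\ft\phi\ge0$, it follows that
\begin{equation}\label{cubic}
\begin{split}
\F[\NN(\phi)](\xi)
&=\iint\ft\phi(\xi_1)\,\ft\phi(\xi_2)\,\ft\phi(\xi_1+\xi_2-\xi)\,d\xi_1d\xi_2\\
&\ge(\dl\ld A^{-d})^3|B_A|^2\ge c_0\,a^3A^{-d}
\qquad\text{for }\xi\in B_A,
\end{split}
\end{equation}
where $c_0\in(0,1]$ depends only on $d$.

\subsection{Proof of Proposition \ref{PROP:1}}

We apply Lemma \ref{LEM:1} to this $\phi$, with
\[
\eta=\frac{c_0}{26},\qquad L=11N,\qquad T=\tau\ld^{-2}.
\]
By \eqref{cond} and \eqref{size}, both $L$ and $a$ are $O(\ld)$. The second
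condition in \eqref{hyp} therefore holds for some $\tau\in(0,1]$ depending only
on $d$, and then $T\le N^{-2}$. The first condition holds for large $N$,
because $s<0$ and
\[
\frac{\|u_0\|_A}{a}
\les\frac{A^{\frac d2}\big(\|\ft u_0\|_{L^1}+\|\ft u_0\|_{L^2}\big)}
{\dl A^{\frac d2}N^{-s}}
=\dl^{-1}N^s\big(\|\ft u_0\|_{L^1}+\|\ft u_0\|_{L^2}\big).
\]
We obtain a solution with $\|u(0)-u_0\|_{H^s}=\|\phi\|_{H^s}\le C\dl$.
For $\xi\in B_A\subset B_L$, the estimates \eqref{force} and \eqref{cubic} give
\[
\big|\F[u(T)-S(T)u(0)](\xi)\big|
\ge\tfrac12c_0Ta^3A^{-d}
\sim\dl^3\ld A^{-d}=\dl^3A^{-\frac d2}N^{-s}.
\]
This is \eqref{low}. The proposition, and with it Theorem \ref{THM:1}, is
proved. \qed

\begin{remark}
If $s<-\frac12$, we may also take $A=\max\{1,N^{2(1+s)/d}\}$ in
Proposition \ref{PROP:1}. The right-hand side of \eqref{low} is then
$c\,\dl^3\min\{N^{-s},N^{-1-2s}\}$, which tends to infinity with $N$, while
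$\|\F[u(0)]\|_{L^2(B_1)}$ stays bounded. Thus
$\|\F[u(T)]\|_{L^2(B_1)}\to\infty$, and so $\|u(T)\|_{H^\sigma}\to\infty$ for
every $\sigma\in\R$. This is norm inflation with infinite loss of regularity.
For $d=1$, it is stated in \cite{CK, BH} under the condition $s<-\frac23$;
the range $s<-\frac12$ can also be extracted from the estimates in \cite{Oh}.
\end{remark}

\begin{remark}
On $\T^d$, multiplying a solution of \eqref{NLS} by
$\exp\big(\mp2i\int_0^t\|u(t')\|_{L^2}^2dt'\big)$ produces a solution of the
Wick ordered equation
$i\partial_tv-\Delta v\pm\big(|v|^2-2\|v\|_{L^2}^2\big)v=0$
with the same initial value and the same Sobolev norms; compare
\cite{OW, Ki}. Theorem \ref{THM:1} therefore carries over to that equation.
\end{remark}

\end{document}
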